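# The Hitchin-cscK system is solvable in every Kähler class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Hitchin-cscK system, the moment map equations for the hyperkähler extension of the Donaldson–Fujiki picture of scalar curvature. We prove that it has a smooth solution in every Kähler class of every compact complex manifold, with no stability assumption. In complex dimension at least two, the metric can be taken arbitrarily close to any given Kähler metric, and the Higgs field arbitrarily small in $C^{0,\gamma}$ for every $\gamma<1/2$. This approximation fails for $\gamma>1/2$, and it fails on curves. The Higgs fields we use oscillate rapidly and are not integrable, and in general no integrable solution exists. Lastly, on the ruled surfaces without cscK metrics considered by Scarpa and Stoppa, we find solutions whose Higgs field is both integrable and compatible with the metric, for an explicit range of Kähler classes.

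## Introduction

This paper concerns the existence of Kähler metrics whose scalar curvature is balanced by a Higgs field. The model comes from gauge theory: an unstable bundle on a curve has no Hermitian Yang–Mills metric, but it may still carry a solution of Hitchin's equations [Hit87].

The constant scalar curvature Kähler (cscK) equation is a moment map equation on the space $\mathscr J$ of almost complex structures compatible with a symplectic form [Fuj92, Don97]. Donaldson [Don03] for curves, and Scarpa and Stoppa [SS20, Sca20] in all dimensions, extended this picture to a hyperkähler reduction of a neighbourhood of the zero section of $T^*\mathscr J$. The resulting equations form the *Hitchin-cscK* (HcscK) system. We answer the following question: *which Kähler classes can be stabilized by a Higgs field?*

We first recall the system, in the form given in [Sca20, Introduction and §2.3.1]. Fix a compact complex manifold $M$ and a Kähler class $\Omega$. The unknowns are a Kähler form $\omega\in\Omega$ and a Higgs field $\alpha\in\mathcal A^{1,0}(T^{0,1}M)$. They must be *compatible*, meaning that $q_{ac}=\alpha_a{}^{\bar b}g_{c\bar b}$ is symmetric, and the eigenvalues of $\alpha\bar\alpha$ must be less than $1$. The equations are

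$$
\begin{cases}
\operatorname{div}(\partial^*\alpha)=0,\\
2S(\omega)-2\hat S+\operatorname{div}X(\omega,\alpha)=0,
\end{cases}\tag{1}
$$

where $\hat S$ is the average scalar curvature and

$$
X=2\operatorname{Re}\Big(g(\nabla^a\alpha,\bar\alpha\hat\alpha)\,\partial_{a}-g(\nabla^{\bar b}\alpha,\bar\alpha\hat\alpha)\,\partial_{\bar b}-2\nabla^*(\alpha\bar\alpha\hat\alpha)\Big),
$$

$$
\hat\alpha=\psi(\alpha\bar\alpha),\qquad \psi(x)=\tfrac12\big(1+\sqrt{1-x}\big)^{-1}.
$$

The two equations in (1) are the complex and the real moment map equation. By a *solution* we always mean a smooth pair that satisfies (1), the compatibility condition and the eigenvalue bound. The Higgs field is *integrable* if $\partial\alpha=0$. Integrability is not part of the system.

Existence has been established only on special manifolds.

- On curves, solutions are constructed in [Don03, Hod05, SS21] and [Sca20, Theorem 3].
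- On abelian varieties and uniformly K-stable toric surfaces, there are solutions with small torus-invariant Higgs fields [Sca20, SS22]. Conversely, a polarized toric manifold with a torus-invariant solution is uniformly K-stable [SS22, Theorem 1.16].
- In [Sca23] there is a toric existence theorem for the real equation in all dimensions, again under uniform K-stability, together with a deformation theory and a stability conjecture for integrable Higgs fields.

In all these existence results the class already contains a cscK metric. The closest result for a class without one is [Sca20, Theorem 4], first proved in [SS20], on a ruled surface with sufficiently small fibres. As its authors point out, the Higgs field found there is not compatible with the metric. It solves an extension of the equations to incompatible pairs, and does not give a point of $T^*\mathscr J$. We know of no earlier compatible solution in a class without a cscK metric.

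### Summary of results

Our main result removes every restriction on the manifold and on the class. It is proved in Sections 1–3.

**Theorem 1.** *Let $M$ be a compact connected complex manifold of dimension $n\ge2$, and let $\omega_0$ be any Kähler form on $M$. There are solutions $(\omega_i,\alpha_i)$ of the HcscK system, with $\omega_i\in[\omega_0]$ and $\alpha_i\neq0$, such that*

$$
\omega_i\to\omega_0\ \text{ in } W^{1,p}\text{ for every }p<\infty,\qquad \alpha_i\to0\ \text{ in }C^{0,\gamma}\text{ for every }\gamma<\tfrac12 .
$$

On a curve one can take $\alpha=0$ and the metric of constant curvature. So *the HcscK system is solvable in every Kähler class of every compact complex manifold.* By Moser's lemma, this means that the hyperkähler moment map of [Sca20, Theorem 2] has a zero above the complexified orbit of every integrable $J\in\mathscr J$. In particular K-unstable toric manifolds carry solutions, although they carry no torus-invariant ones.

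The proof uses Higgs fields of amplitude $\sqrt\varepsilon$ and frequency $1/\varepsilon$. As $\varepsilon\to0$ they tend to zero, but they leave an exact twisting form in the cscK equation. This mechanism goes back to Nash's spirals [Nas54]. We also borrow two devices from convex integration in fluid dynamics: solving a linear constraint by a potential, and giving different waves disjoint supports [DLS17, DS17]. No iteration is needed here. The circle symmetry of the system removes the oscillation from the real equation exactly, and the Implicit Function Theorem then applies.

The next result, proved in Section 3.2, shows that neither the exponent $1/2$ nor the bound on the dimension can be improved.

**Theorem 2.** *Let $\omega_0$ be a Kähler form on a compact connected complex manifold of dimension $n$. Let $(\omega_i,\alpha_i)$ be solutions in $[\omega_0]$ such that $\omega_i\to\omega_0$ in $W^{1,p}$ for some $p>4n$ and $\alpha_i\to0$ uniformly. If $\alpha_i$ is bounded in $C^{0,\gamma}$ for some $\gamma>1/2$, or if $n=1$, then $\omega_0$ has constant scalar curvature.*

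Nor can one ask for integrable Higgs fields in Theorem 1, see Remark 1.4. In Section 4 we show that on the ruled surfaces of [Sca20] one can have both integrability and compatibility.

**Theorem 3.** *Let $\Sigma$ be a compact Riemann surface of genus at least $2$, with $\operatorname{Ric}(\omega_\Sigma)=-\omega_\Sigma$, and let $M=\mathbb P(\mathcal O\oplus T\Sigma)$. Let $\Omega_m$ be the Kähler class that restricts to $[\omega_\Sigma]$ on the zero section of $T\Sigma$ and gives the fibres area $2\pi m$. For every $0<m\le1/8$, the HcscK system has a solution $(\omega,\alpha)$ with $\omega\in\Omega_m$ and $\partial\alpha=0$.*

These are the classes of [Sca20, §3.2], and they contain no cscK metric [AT06]. The class of $\bar\alpha$ in $H^1(M,TM)$ is a multiple of the one used there.

### Open questions

We do not know whether the metric in Theorem 1 can be taken equal to $\omega_0$, nor whether the Higgs field can be made small in $C^{0,1/2}$. The constant $1/8$ in Theorem 3 has not been optimized, and we do not know whether integrable solutions exist for large $m$. The conjecture of [Sca23] prescribes an integrable deformation class, and our results do not decide it.

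### Notation and conventions

Manifolds are compact and connected. We write $\omega=\mathrm i g_{a\bar b}\,dz^a\wedge d\bar z^b$ and $d\mu=\omega^n/n!$. The trace of a $2$-form $\eta$ is defined by $(\Lambda\eta)\,\omega^n=n\,\eta\wedge\omega^{n-1}$, and $S=\Lambda\operatorname{Ric}$. We normalize $d^c$ by $dd^c=\mathrm i\partial\bar\partial$.

For a real function $h$ we set $X_h=J\operatorname{grad}h$, we let $H_h$ be the Hermitian endomorphism $\nabla_a\nabla^c h$, and we put $\square h=\operatorname{Tr}H_h=\Lambda dd^ch$. In a unitary frame a compatible Higgs field is a symmetric matrix $q$, with $\alpha\bar\alpha=qq^*$ and $\langle\alpha,\alpha'\rangle=\operatorname{Tr}(q\,q'^*)$.

Function spaces are defined using a fixed Kähler form $\omega_0$. A subscript $0$ denotes the elements with zero average for $\omega_0^n$, and $\omega_\varphi=\omega_0+dd^c\varphi$.

## 1. The moment map equations for oscillating Higgs fields

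In this section we determine how the real moment map changes when the Higgs field is multiplied by a phase. We then produce compactly supported solutions of the complex moment map equation.

### 1.1 The real moment map

To a compatible pair $(\omega,\alpha)$ we associate a real $1$-form and a Hermitian endomorphism,

$$
\chi(\alpha)=\operatorname{Im}\langle\nabla\alpha,\hat\alpha\alpha\rangle,\qquad B(\alpha)=\alpha\bar\alpha\hat\alpha=\tfrac12\big(1-\sqrt{1-\alpha\bar\alpha}\big).
$$

We write $\operatorname{div}\operatorname{div}B$ for the real function $\nabla_a\nabla^cB_c{}^a$.

**Lemma 1.1.** *The real moment map equation is*

$$
S(\omega)-\hat S-\Lambda\, d\chi+2\operatorname{div}\operatorname{div}B=0.\tag{1.1}
$$

*Moreover, for every smooth real function $h$,*

$$
\frac12\int_M h\operatorname{div}X\,d\mu=\int_M\big(\chi(X_h)+2\operatorname{Tr}(BH_h)\big)\,d\mu.\tag{1.2}
$$

*Proof.* Let $V$ be the complex vector field dual to the $1$-form $g(\nabla\alpha,\bar\alpha\hat\alpha)=\langle\nabla\alpha,\hat\alpha\alpha\rangle$. The first two terms of $X$ give

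$$
2\operatorname{Re}(V^{1,0}-V^{0,1})=2\operatorname{Re}(-\mathrm iJV)=2J\chi^\sharp .
$$

Since $(J\chi^\sharp)\lrcorner\,\omega=-\chi$, Cartan's formula gives $\operatorname{div}(J\chi^\sharp)=-\Lambda d\chi$. The last term of $X$ is $4\operatorname{Re}(\nabla^cB_c{}^a\,\partial_a)$, and its divergence is $4\operatorname{div}\operatorname{div}B$. This proves (1.1). Integration by parts gives (1.2). ∎

**Lemma 1.2.** *For every smooth real function $\theta$,*

$$
B(e^{\mathrm i\theta}\alpha)=B(\alpha),\qquad \chi(e^{\mathrm i\theta}\alpha)=\chi(\alpha)+\operatorname{Tr}B(\alpha)\,d\theta .
$$

*Proof.* The phase does not change $\alpha\bar\alpha$. We have $\nabla(e^{\mathrm i\theta}\alpha)=e^{\mathrm i\theta}(\nabla\alpha+\mathrm i\,d\theta\otimes\alpha)$ and $\langle\alpha,\hat\alpha\alpha\rangle=\operatorname{Tr}B$. ∎

### 1.2 The complex moment map

Integrating by parts twice, the complex moment map equation is equivalent to

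$$
\int_M\alpha_a{}^{\bar b}\,\partial_{\bar b}(\nabla^ah)\,d\mu=0\qquad\text{for all }h\in C^\infty(M,\mathbb C).\tag{1.3}
$$

Assume that $n\ge2$. Let $D\subset M$ be a holomorphic coordinate ball with Lebesgue measure $d\lambda$. For a complex function $u$ on $D$ define

$$
\alpha_\omega[u]=\frac{d\lambda}{d\mu}\,\operatorname{sym}_\omega\Big(dz^1\otimes\big(u_{\bar2}\,\partial_{\bar1}-u_{\bar1}\,\partial_{\bar2}\big)\Big).\tag{1.4}
$$

Here $u_{\bar b}=\partial u/\partial\bar z^b$, and $\operatorname{sym}_\omega$ lowers the upper index, symmetrizes, and raises the index again. The field $\alpha_\omega[u]$ is compatible with $\omega$. It is linear in $du$, and it involves no derivatives of $\omega$.

Formula (1.4) is a curved analogue of Donaldson's local solution of $\xi^{ab}{}_{,ab}=0$, see [SS22, Lemma 1.9].

**Lemma 1.3.** *If $u\in C_c^\infty(D,\mathbb C)$, then $\alpha_\omega[u]$ solves the complex moment map equation for every Kähler form $\omega$. For any smooth $u$, the field $\alpha_\omega[u]$ is non-zero wherever $u_{\bar1}\ne0$.*

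*Proof.* Let $\tau^a{}_{\bar b}=\partial_{\bar b}\nabla^ah$. Lowering its index gives the symmetric tensor $\nabla_{\bar b}\nabla_{\bar c}h$, so $\operatorname{sym}_\omega$ can be omitted when we compute the integral in (1.3). That integral is then

$$
\int_D\big(u_{\bar2}\,\tau^1{}_{\bar1}-u_{\bar1}\,\tau^1{}_{\bar2}\big)\,d\lambda=\int_Du\,\big(\partial_{\bar1}\tau^1{}_{\bar2}-\partial_{\bar2}\tau^1{}_{\bar1}\big)\,d\lambda=0 .
$$

For the second claim, the symmetric product of two non-zero covectors is non-zero. ∎

**Remark 1.4.** Suppose that $H^1(M,TM)=0$ and $H^1(M,\mathcal O)=0$, and let $\alpha$ be an integrable compatible solution of (1.3). Then $\bar\alpha=\bar\partial V$ for some $(1,0)$-vector field $V$. Compatibility says that the $(0,1)$-form dual to $V$ is $\bar\partial$-closed, so $V^a=\nabla^ah$ for a complex function $h$. Now (1.3) gives $\int|\alpha|^2d\mu=0$.

The blow-up of $\mathbb{CP}^2$ at a point satisfies these assumptions. It has no cscK metric, since its automorphism group is not reductive. Hence it has no solution with an integrable Higgs field.

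## 2. A twisted cscK equation

By Lemma 1.2, a Higgs field $\sqrt\varepsilon\,e^{\mathrm i\theta/\varepsilon}A$ has $B\to0$ and $\chi\to\frac14|A|^2d\theta$ as $\varepsilon\to0$. The formal limit of (1.1) is therefore

$$
S(\omega)-\hat S-\Lambda_\omega d\beta=0\tag{2.1}
$$

for a real $1$-form $\beta$. Every Kähler metric solves (2.1) for some $\beta$; a similar observation is the starting point of [Has15, §3.1]. In this section we perturb $\omega_0$ so that $\beta$ becomes a sum of terms $\eta^2d\theta$ with disjoint supports.

We will use the Implicit Function Theorem in the following standard form. Let $\Psi(x,y)$ be a $C^1$ map of Banach spaces with $\Psi(x_0,y_0)=0$, and suppose that $D_x\Psi(x_0,y_0)$ is surjective with finite-dimensional kernel. Then for $y$ near $y_0$ there is a zero $x(y)$ of $\Psi(\cdot,y)$ at which $D_x\Psi$ is surjective, and $x(y)\to x_0$ as $y\to y_0$.

### 2.1 The equation in low regularity

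Fix $p>2n$, so that $W^{1,p}$ is a Banach algebra of Hölder continuous functions. Let $\varphi\in W_0^{3,p}$ satisfy $\omega_\varphi>0$, and set $F=\log(\omega_\varphi^n/\omega_0^n)\in W^{1,p}$. For a real $1$-form $\beta\in L^p$ define $G(\varphi,\beta)\in W_0^{-1,p}$ by

$$
\langle G(\varphi,\beta),h\rangle=\int_Mh\,\big(n\operatorname{Ric}(\omega_0)\wedge\omega_\varphi^{n-1}-\hat S\,\omega_\varphi^n\big)+n\int_Mdh\wedge(d^cF+\beta)\wedge\omega_\varphi^{n-1}.\tag{2.2}
$$

The map $G$ is smooth, since it is built from bounded multilinear maps and the logarithm in $W^{1,p}$. We identify functions with distributions using $\omega_0^n$. Then for smooth $\varphi$ and $\beta$

$$
G(\varphi,\beta)=e^F\big(S(\omega_\varphi)-\hat S-\Lambda_{\omega_\varphi}d\beta\big).
$$

At such a point, $D_\varphi G$ is an elliptic operator with smooth coefficients and leading term $-e^F\square^2$.

**Lemma 2.1.** *If $\beta$ is smooth and $G(\varphi,\beta)=0$, then $\varphi$ is smooth.*

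*Proof.* In real coordinates the equation says that $F$ is a weak solution of $\partial_i(a^{ij}\partial_jF)=f+\partial_if^i$. The matrix $a^{ij}$ is positive definite, and $a^{ij}$, $f$, $f^i$ are smooth functions of the point and of the coefficients of $\omega_\varphi$.

Let $\sigma=1-2n/p$ and suppose that $\varphi\in C^{r+2,\sigma}$, which holds for $r=0$. Schauder theory in divergence form gives $F\in C^{r+1,\sigma}$. Difference quotients and Schauder estimates for the elliptic equation $\omega_\varphi^n=e^F\omega_0^n$ then give $\varphi\in C^{r+3,\sigma}$. We conclude by induction on $r$. ∎

### 2.2 Twists with disjoint supports

**Proposition 2.2.** *Let $\mathcal N$ be a neighbourhood of $0$ in $W_0^{3,p}$. One can find*

- *a finite non-empty family of coordinate balls $D_j$ with disjoint closures, and non-zero real functions $\eta_j\in C_c^\infty(D_j)$;*
- *a finite-dimensional real vector space $\mathcal W$, and real linear functions $\theta_j(w)$ of the coordinates of $D_j$, depending affinely on $w\in\mathcal W$;*
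- *a point $w_*\in\mathcal W$ and a smooth Kähler potential $\varphi_*\in\mathcal N$,*

*such that, with $\beta(w)=\sum_j\eta_j^2\,d\theta_j(w)$, the following hold.*

1. *$d\theta_j(w_*)\neq0$ for every $j$.*
2. *$G(\varphi_*,\beta(w_*))=0$.*
3. *For every integer $k>n$, the derivative of $(\varphi,w)\mapsto G(\varphi,\beta(w))$ at $(\varphi_*,w_*)$ maps $W_0^{k+4,2}\times\mathcal W$ onto $W_0^{k,2}$.*

*Proof.* **The cokernel.** Solve $\square f=S(\omega_0)-\hat S$ and put $\beta_0=d^cf$, so that $G(0,\beta_0)=0$. The operator $L=D_\varphi G(0,\beta_0)\colon W_0^{3,p}\to W_0^{-1,p}$ is elliptic. Its kernel is therefore finite-dimensional, and its range is the annihilator of a finite-dimensional space $\mathcal W$ of smooth functions with zero average.

Choose a finite non-empty set $Z\subset M$ such that no non-zero $h\in\mathcal W$ has $dh=0$ at every point of $Z$. After adding an exact form to $\beta_0$, we may assume that $\beta_0$ is non-zero at every point of $Z$. This changes neither $G(\cdot,\beta_0)$ nor $L$.

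Let $U=\{\beta_0\neq0\}$, and choose $\rho\in C_c^\infty(U)$ with $\rho\ge0$ and $\rho>0$ on $Z$. Using the metric $\omega_0$, set

$$
\beta_w=\beta_0+\rho\,X_w^\flat,\qquad w\in\mathcal W .
$$

Each $\beta_w$ vanishes outside $U$, and for small $w$ it has no zeros in $U$. Since $n\,dh\wedge\beta\wedge\omega_0^{n-1}=\beta(X_h)\,\omega_0^n$, formula (2.2) gives

$$
\langle G(0,\beta_w),h\rangle=\int_M\rho\,g(X_w,X_h)\,\omega_0^n .
$$

This pairing is positive definite on $\mathcal W$. Hence the derivative of $(\varphi,w)\mapsto G(\varphi,\beta_w)$ at $(0,0)$ is surjective, with finite-dimensional kernel.

**Approximation of the twist.** Partition $M$, up to a null set, into finitely many open sets, each relatively compact in a holomorphic chart. Let $N$ be a large integer. Applying Vitali's covering theorem in these charts, we find finitely many coordinate balls $D_j$ of radius at most $1/N$, with disjoint closures contained in $U$, that cover $U$ up to a set of volume less than $1/N$. Choose non-zero cut-off functions $\eta_j\in C_c^\infty(D_j)$, with $0\le\eta_j\le1$, such that $U\setminus\bigcup_j\{\eta_j=1\}$ still has volume less than $1/N$.

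Let $\theta_j(w)$ be the real linear function whose differential equals $\beta_w$ at the centre of $D_j$, and put $\beta^N(w)=\sum_j\eta_j^2\,d\theta_j(w)$. For bounded $w$, the difference $\beta^N(w)-\beta_w$ is uniformly bounded. It vanishes outside $U$, and it is $O(1/N)$ where some $\eta_j$ equals $1$. So $\beta^N$ converges to $w\mapsto\beta_w$ in the Banach space of affine maps $\mathcal W\to L^p$.

**Correction of the metric.** Apply the Implicit Function Theorem to $((\varphi,w),\mathfrak b)\mapsto G(\varphi,\mathfrak b(w))$, where the parameter $\mathfrak b$ ranges over this space of affine maps. For large $N$ we obtain $(\varphi_N,w_N)\to(0,0)$ with $G(\varphi_N,\beta^N(w_N))=0$. At this point the derivative in $(\varphi,w)$ is onto $W_0^{-1,p}$.

Fix $N$ so large that $\varphi_N\in\mathcal N$ and $\beta_{w_N}$ has no zeros in $U$, and set $(\varphi_*,w_*)=(\varphi_N,w_N)$. Then (1) and (2) of the statement hold, and $\varphi_*$ is smooth by Lemma 2.1.

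Finally, any $f\in W_0^{k,2}\subset W_0^{-1,p}$ is the image of some $(u,w)\in W_0^{3,p}\times\mathcal W$. The contribution of $w$ is a smooth function, so elliptic regularity gives $u\in W_0^{k+4,2}$. This proves the last claim. ∎

## 3. Solutions in an arbitrary Kähler class

We now replace each term $\eta_j^2d\theta_j$ by a Higgs field oscillating with phase $\theta_j/\varepsilon$. We then show that such oscillations are necessary.

### 3.1 Proof of Theorem 1

By a diagonal argument, it is enough to fix $p>2n$ and $0<\gamma<1/2$ and to find solutions with $\alpha\ne0$ arbitrarily close to $(\omega_0,0)$ in $W^{1,p}\times C^{0,\gamma}$. Take the data of Proposition 2.2, with $\omega_{\varphi_*}$ as close to $\omega_0$ in $W^{1,p}$ as we wish. Fix an integer $k\ge n+2$, so that $W^{k,2}$ is a Banach algebra contained in $C^1$. Throughout the proof $(\varphi,w)$ ranges over a small neighbourhood of $(\varphi_*,w_*)$ in $W_0^{k+4,2}\times\mathcal W$.

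**The Higgs field.** The function $\theta_j(w_*)$ is real, linear and non-constant. After renumbering the coordinates of $D_j$, we may therefore assume that $\partial\theta_j(w)/\partial\bar z^1\neq0$ for $w$ near $w_*$. We use (1.4) on $D_j$ in these coordinates. By Lemma 1.3 the function

$$
\kappa_j(\omega,w)=\tfrac12\,\big|\alpha_\omega[\theta_j(w)]\big|_\omega
$$

is positive on $D_j$. It depends smoothly on the point, on $w$, and on the value of $\omega$ at that point.

Let $\operatorname{pr}_R$ be the projection onto the eigenfunctions of the Laplacian of $\omega_0$ with eigenvalue at most $R$. The number $R$ will be fixed below. Put

$$
\tilde\varphi=\varphi_*+\operatorname{pr}_R(\varphi-\varphi_*),\qquad a_j=\frac{\eta_j}{\kappa_j(\omega_{\tilde\varphi},w)}.
$$

The potential $\tilde\varphi$ lies in a finite-dimensional affine space of smooth functions. So $a_j\in C_c^\infty(D_j)$, and it depends smoothly on $(\varphi,w)$ in every $C^r$ norm. Using $\tilde\varphi$ instead of $\varphi$ here prevents a loss of derivatives.

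For $\varepsilon>0$ define

$$
\alpha_\varepsilon=\sum_j\alpha_{\omega_\varphi}\big[\varepsilon^{3/2}a_j\,e^{\mathrm i\theta_j/\varepsilon}\big]=\sqrt\varepsilon\sum_je^{\mathrm i\theta_j/\varepsilon}A_j,\qquad A_j=\mathrm i\,a_j\,\alpha_{\omega_\varphi}[\theta_j]+\varepsilon\,\alpha_{\omega_\varphi}[a_j],\tag{3.1}
$$

where $\theta_j=\theta_j(w)$. Since (1.4) contains no derivatives of the metric, $A_j\in W^{k+2,2}$ depends smoothly on $(\varepsilon,\varphi,w)$, also across $\varepsilon=0$.

**The real moment map.** The $A_j$ have disjoint supports. By Lemma 1.2, the tensors $B(\alpha_\varepsilon)$ and $\chi(\alpha_\varepsilon)$ are equal to

$$
\begin{aligned}
B_\varepsilon&=\varepsilon\sum_jA_j\bar A_j\,\psi(\varepsilon A_j\bar A_j),\\
\chi_\varepsilon&=\sum_j\operatorname{Tr}\big(A_j\bar A_j\,\psi(\varepsilon A_j\bar A_j)\big)\,d\theta_j+\varepsilon\sum_j\operatorname{Im}\big\langle\nabla A_j,\psi(\varepsilon A_j\bar A_j)A_j\big\rangle .
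\end{aligned}
$$

The exponentials have disappeared. These expressions make sense for all small real $\varepsilon$, and they are smooth maps into $W^{k+2,2}$ and $W^{k+1,2}$ respectively. Computing all metric quantities with $\omega_\varphi$, we obtain a smooth map

$$
\mathcal F(\varepsilon,\varphi,w)=e^F\big(S(\omega_\varphi)-\hat S-\Lambda\,d\chi_\varepsilon+2\operatorname{div}\operatorname{div}B_\varepsilon\big)\in W_0^{k,2}.
$$

By Lemma 1.1, its zeros with $\varepsilon>0$ solve the real moment map equation.

**The linearization.** Since $\psi(0)=1/4$, we have $\mathcal F(0,\varphi,w)=G(\varphi,\chi_0)$, where

$$
\chi_0=\sum_j\eta_j^2\,\frac{\kappa_j(\omega_\varphi,w)^2}{\kappa_j(\omega_{\tilde\varphi},w)^2}\,d\theta_j(w).
$$

If $\varphi=\varphi_*$, then $\chi_0=\beta(w)$ for every $w$. In particular $\mathcal F(0,\varphi_*,w_*)=0$. The derivative of $\chi_0$ at $(\varphi_*,w_*)$ in the direction $u$ of the potential is

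$$
\sum_j2\eta_j^2\,L_j(u-\operatorname{pr}_Ru)\,d\theta_j(w_*),\qquad L_ju=\frac{d}{ds}\Big|_{s=0}\log\kappa_j(\omega_{\varphi_*+su},w_*).
$$

Each $L_j$ is a second-order operator with smooth coefficients, independent of $R$. Therefore $D_{(\varphi,w)}\mathcal F(0,\varphi_*,w_*)$ differs from the surjective operator of Proposition 2.2 by $T\circ(1-\operatorname{pr}_R)$, where $T$ is a fixed differential operator of order three.

The norm of $1-\operatorname{pr}_R\colon W^{k+4,2}\to W^{k+3,2}$ tends to $0$ as $R\to\infty$. Surjectivity is an open condition, so we can fix $R$ for which $D_{(\varphi,w)}\mathcal F(0,\varphi_*,w_*)$ is surjective. It is a compact perturbation of a Fredholm operator, so its kernel is finite-dimensional.

The Implicit Function Theorem now gives $(\varphi_\varepsilon,w_\varepsilon)\to(\varphi_*,w_*)$ with $\mathcal F(\varepsilon,\varphi_\varepsilon,w_\varepsilon)=0$ for all small $\varepsilon>0$.

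**Regularity.** Fix such an $\varepsilon$, and regard the corresponding $a_j$ and $\theta_j$ as given smooth functions. Then $\varphi_\varepsilon\in C^5$ solves a fourth-order partial differential equation. Its left-hand side is a smooth function of $\varepsilon$, the point, the $4$-jet of $\varphi$, the $3$-jets of the $a_j$, and the $d\theta_j$.

At $\varepsilon=0$ the fourth derivatives of $\varphi$ enter only through $S(\omega_\varphi)$, so the equation is elliptic. All the arguments converge uniformly as $\varepsilon\to0$, so the equation is elliptic at $\varphi_\varepsilon$ for small $\varepsilon$. Differentiating it and applying Schauder estimates shows that $\varphi_\varepsilon$ is smooth.

**Conclusion.** The field $\alpha_\varepsilon$ of (3.1), evaluated at $(\varphi_\varepsilon,w_\varepsilon)$, is now smooth and compatible with $\omega_{\varphi_\varepsilon}$. It solves the complex moment map equation by Lemma 1.3.

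As $\varepsilon\to0$, the $A_j$ converge in $C^1$ to fields of pointwise norm $2|\eta_j|$. Hence $\alpha_\varepsilon\ne0$, and

$$
\|\alpha_\varepsilon\|_{C^0}\le C\varepsilon^{1/2},\qquad \|\alpha_\varepsilon\|_{C^1}\le C\varepsilon^{-1/2}.
$$

The first estimate gives the eigenvalue bound, so $(\omega_{\varphi_\varepsilon},\alpha_\varepsilon)$ is a solution. Interpolation gives $\|\alpha_\varepsilon\|_{C^{0,\gamma}}\le C\varepsilon^{1/2-\gamma}$. Since $\omega_{\varphi_\varepsilon}\to\omega_{\varphi_*}$ in $C^1$, the theorem follows. ∎

### 3.2 Proof of Theorem 2

**The case $\gamma>1/2$.** Decrease $\gamma$ so that $1/2<\gamma<1-2n/p$. By interpolation we may assume that $\alpha_i\to0$ in $C^{0,\gamma}$. The forms $\omega_i$ are bounded in $C^{0,\gamma}$ and uniformly positive.

Let $h$ be a smooth function supported in a chart. By (1.2),

$$
\int_Mh\,\big(S(\omega_i)-\hat S\big)\,d\mu_i=-\int_M\big(\chi(X_h)+2\operatorname{Tr}(BH_h)\big)\,d\mu_i,\tag{3.2}
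$$

where the right-hand side is computed from $(\omega_i,\alpha_i)$. By (2.2) with $\beta=0$, the left-hand side converges to $\int h\,(S(\omega_0)-\hat S)\,d\mu_0$.

Write the right-hand side in coordinates. The terms with no derivative of $\alpha_i$ are bounded by $C\|\alpha_i\|_{C^0}^2$, since the Christoffel symbols are bounded in $L^p$. The remaining terms have the form $\int u\,\partial_lv\,d\lambda$. After inserting a cut-off function, $u$ and $v$ have fixed compact support and $C^{0,\gamma}$ norm at most $C\|\alpha_i\|_{C^{0,\gamma}}$. By Plancherel's theorem and the embedding $C_c^{0,\gamma}\subset W^{1/2,2}$,

$$
\Big|\int u\,\partial_lv\,d\lambda\Big|\le C\|u\|_{W^{1/2,2}}\|v\|_{W^{1/2,2}}\le C\|\alpha_i\|^2_{C^{0,\gamma}} .
$$

So the right-hand side of (3.2) tends to $0$, and $S(\omega_0)=\hat S$.

**The case $n=1$.** Write $\omega_i=\mathrm ig_i\,dz\wedge d\bar z$, and let $q_i\,dz^2$ be the quadratic differential of $\alpha_i$. The complex moment map equation says that $\beta_i=g_i^{-1}\partial_{\bar z}q_i\,dz$ is a holomorphic $1$-form, as in [Sca20, §3.1.1]. Integrating by parts,

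$$
\|\beta_i\|_{L^2}^2\le C\|q_i\|_{C^0}\,\|g_i^{-1}\bar\beta_i\|_{W^{1,1}}\le C\|q_i\|_{C^0}\|\beta_i\|_{C^1}.
$$

Holomorphic $1$-forms make up a finite-dimensional space, so $\beta_i\to0$. Thus both $q_i$ and $\bar\partial q_i$ tend to $0$ uniformly. The $L^p$ estimate for $\bar\partial$ gives $q_i\to0$ in $W^{1,p}$, and hence $\alpha_i\to0$ in $W^{1,p}\subset C^{0,1-2/p}$. Since $p>4$, we are in the previous case. ∎

## 4. The HcscK system on a ruled surface

In this section we prove Theorem 3. As in [Sca20, §3.2], we use the momentum construction of Hwang and Singer [HS02]. We correct the Higgs field of [Sca20] by an exact term that makes it compatible. The system then reduces to an ordinary differential equation, which we solve by a fixed point argument.

Write $\omega_\Sigma=\mathrm ig_0\,dz\wedge d\bar z$, so that $\partial_z\partial_{\bar z}\log g_0=g_0$. Let $\zeta$ be the fibre coordinate on $T\Sigma$, and set $t=\log(g_0|\zeta|^2)$ and $\ell=1+m$. A *profile* is a smooth function $\phi$ on $[1,\ell]$, positive in the interior, with

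$$
\phi(1)=\phi(\ell)=0,\qquad \phi'(1)=1,\qquad\phi'(\ell)=-1.
$$

Let $x=x(t)\in(1,\ell)$ solve $dx/dt=\phi(x)$. By [HS02], the form

$$
\omega_\phi=x\,\omega_\Sigma+\phi(x)\,\mathrm i\,\partial t\wedge\bar\partial t
$$

extends to a Kähler form in $\Omega_m$. The function $x$ is smooth on $M$, and $\ell-x$ is a smooth multiple of $|\zeta|^{-2}$ near the infinity section. The push-forward of $d\mu$ under $x$ is a constant multiple of $x\,dx$, and

$$
x\,S(\omega_\phi)=-1-(x\phi)'',\qquad \hat S=\frac4{\ell^2-1}.\tag{4.1}
$$

### 4.1 A compatible Higgs field

Consider the following tensors, which are globally defined on $T\Sigma$:

$$
\vartheta=g_0\bar\zeta\,dz,\qquad Y=\zeta\,\partial_z-\zeta^2(\partial_z\log g_0)\,\partial_\zeta,\qquad\alpha_0=\vartheta\otimes\bar\zeta\,\partial_{\bar\zeta}.
$$

Up to a constant factor, $\alpha_0$ is the Higgs field of [Sca20, §3.2.3]. We have $\partial\bar Y=-\alpha_0$. For $c>0$ define

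$$
\alpha=-c\,\partial\Big(\frac{\bar Y}{x}\Big)=\frac c\ell\,\alpha_0-c\,\partial\Big(\Big(\frac1x-\frac1\ell\Big)\bar Y\Big).\tag{4.2}
$$

**Lemma 4.1.** *The field $\alpha$ extends smoothly to $M$. It is integrable and compatible with $\omega_\phi$, and $[\bar\alpha]=(c/\ell)[\bar\alpha_0]$ in $H^1(M,TM)$. Moreover*

$$
\alpha\bar\alpha=\delta\cdot\mathrm{Id},\qquad\delta=c^2\,\frac{e^t\phi}{x^3}.\tag{4.3}
$$

*Proof.* In the coordinate $\zeta'=1/\zeta$ we have $\zeta^2\partial_\zeta=-\partial_{\zeta'}$. So $\alpha_0$ and $\zeta'Y$ are smooth at infinity, and $(1/x-1/\ell)\bar Y$ is smooth on $M$. Formula (4.2) now gives smoothness, integrability and the cohomology class.

Lowering an index sends $\bar Y$ to $x\vartheta$, and it sends $\bar\zeta\partial_{\bar\zeta}$ to $\phi\,\partial t=\partial x$. Since $\alpha=cx^{-1}\alpha_0+cx^{-2}\,\partial x\otimes\bar Y$, we find

$$
q=\frac cx\,(\vartheta\otimes\partial x+\partial x\otimes\vartheta),
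$$

which is symmetric. The forms $\vartheta$ and $\partial x$ are orthogonal, with $|\vartheta|^2=e^t/x$ and $|\partial x|^2=\phi$. This gives (4.3). ∎

### 4.2 The moment maps

Set

$$
P(x)=\frac{2(\ell^2-x^2)}{\ell^2-1},\qquad\text{so that}\quad P'=-\hat Sx .
$$

**Lemma 4.2.** *Assume that $\delta<1$ on $M$, and put $v=1-\sqrt{1-\delta}$ and $y=x\phi\,(1-v)$. If*

$$
y'=P-x+xv,\tag{4.4}
$$

*then $(\omega_\phi,\alpha)$ is a solution of the HcscK system.*

*Proof.* Local holomorphic isometries of $\Sigma$ lift to $T\Sigma$. The lifts preserve $\omega_\phi$ and $q$, and they act transitively on each level set of $t$. Hence $\operatorname{div}(\partial^*\alpha)$ and $\operatorname{div}X$ are functions of $x$ alone.

The rotation $\zeta\mapsto e^{\mathrm is}\zeta$ preserves $\omega_\phi$ and $x$, and it multiplies $q$ by $e^{-\mathrm is}$. It therefore fixes the function $\operatorname{div}(\partial^*\alpha)$ and also multiplies it by $e^{-\mathrm is}$. So this function vanishes.

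The rotation is generated by $K=X_x$. Thus $\mathcal L_Kq=-\mathrm iq$ and $\nabla_aK^d=\mathrm i(H_x)_a{}^d$. In a unitary frame this gives

$$
\nabla_Kq=-\mathrm i\,\big(q+H_xq+qH_x^{\intercal}\big).
$$

Since $qq^*=q^*q=\delta\,\mathrm{Id}$ and $2\delta\psi(\delta)=v$, we obtain

$$
\chi(K)=-v\,(1+\square x),\qquad 2B=v\,\mathrm{Id}.
$$

For a function $h=h(x)$ we have $X_h=h'K$ and $\square h=h'\,\square x+\phi h''$. The integrand on the right of (1.2) is then $v\,(\phi h''-h')$. Taking $h$ compactly supported in $(1,\ell)$ and integrating against $x\,dx$, we find

$$
\tfrac12\,x\operatorname{div}X=(x\phi v)''+(xv)'.
$$

Together with (4.1), this gives

$$
x\big(S-\hat S+\tfrac12\operatorname{div}X\big)=-\big(y'+x-xv-P\big)',
$$

which vanishes by (4.4). ∎

### 4.3 A fixed point argument

It remains to solve (4.3) and (4.4) simultaneously. Let $\Phi(v)=v(1-v)(2-v)$. On $[0,1/3]$ we have $\Phi'>0$ and $\Phi(v)\le2v$.

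**Proposition 4.3.** *Let $0<m\le1/8$. There are smooth functions $y$ and $v$ on $[1,\ell]$ that satisfy (4.4) and have the following properties: $y(1)=y(\ell)=0$ and $y>0$ in the interior; $v(1)=0$ and $0\le v\le1/3$; and $x^4\Phi(v)$ is a positive constant multiple of*

$$
E_y(x)=\exp\Big(-\int_x^\ell\frac{P}{y}\Big).
$$

*Proof.* Put $Q=P-x$, $\lambda=(x-1)/m$ and

$$
I=-\int_1^\ell Q\,dx=\frac{m^2(3m+4)}{6(m+2)},\qquad\text{so that}\quad 0<\frac Im\le\frac{35}{816}.
$$

Let $\mathcal C$ be the set of Lipschitz functions $y$ on $[1,\ell]$ with $y(1)=y(\ell)=0$ and $0\le y'-Q\le1/3$ almost everywhere. It is a compact convex subset of $C^0[1,\ell]$. It contains the function $y_0$ defined by $y_0(1)=0$ and $y_0'=Q+I/m$.

**Estimates on $\mathcal C$.** We have $y_0''\le-(\hat S+1)\le-2/m$, so $y_0\ge m\lambda(1-\lambda)$. For $y\in\mathcal C$, integrating from the two endpoints gives

$$
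y-y_0\ge-I\lambda,\qquad y-y_0\ge-(m/3-I)(1-\lambda).
$$

Adding these with weights $1-\lambda$ and $\lambda$, we get

$$
y\ge\tfrac23\,m\lambda(1-\lambda).
$$

Since $-\ell\le Q\le1$, we also have $y\le\ell(\ell-x)$ and $y\le\frac43(x-1)$. Now $P=2(1-\lambda)(\ell+x)/(\ell+1)$, and therefore

$$
4<\frac2{m\ell}\le\frac Py\le\frac{6\ell}{(\ell+1)(x-1)}\le\frac{54}{17\,(x-1)}.\tag{4.5}
$$

Moreover $P(1)=2$, so $P/y\ge1/(x-1)$ near $x=1$. It follows that $E_y$ is continuous on $[1,\ell]$, that $x^{-4}E_y$ is increasing, and that

$$
\lambda^{54/17}\le E_y\le C\,(x-1).
$$

**The fixed point.** For $y\in\mathcal C$ and $0\le u\le1/(3\ell)$, define a function $v_u$ with values in $[0,u]$ by

$$
\Phi(v_u)=\Phi(u)\,(\ell/x)^4E_y .
$$

The integral $\int_1^\ell xv_u\,dx$ is continuous and strictly increasing in $u$, and it vanishes at $u=0$. At $u=1/(3\ell)$ we have $\ell\,\Phi(u)\ge10/27$, so

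$$
\int_1^\ell xv_u\,dx\ge\frac{\ell\,\Phi(u)}2\int_1^\ell\lambda^{54/17}dx\ge\frac{85}{1917}\,m>\frac{35}{816}\,m\ge I .
$$

Hence there is a unique $u=u(y)>0$ with $\int_1^\ell xv_u\,dx=I$. Let $\mathcal T(y)$ be the primitive of $Q+xv_{u(y)}$ that vanishes at $1$. It also vanishes at $\ell$, and $0\le xv_{u(y)}\le1/3$. So $\mathcal T(y)\in\mathcal C$.

Suppose that $y_i\to y$ in $\mathcal C$. By (4.5) and dominated convergence, $E_{y_i}\to E_y$ pointwise and boundedly. By uniqueness, every limit point of $u(y_i)$ equals $u(y)$. Hence $\mathcal T(y_i)\to\mathcal T(y)$.

Schauder's fixed point theorem gives $y\in\mathcal C$ with $\mathcal T(y)=y$. Set $v=v_{u(y)}$. It only remains to prove that $y$ and $v$ are smooth.

**Regularity.** The function $v$ is continuous and $O(x-1)$. So $y\in C^1$, with $y'=1+O(x-1)$ and $y'(\ell)=-\ell(1-v(\ell))<0$. Thus $r=(x-1)P/y$ is continuous on $[1,\ell]$, and $r=2+O(x-1)$. We can write

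$$
E_y=\lambda^2\tilde E,\qquad\tilde E(x)=\exp\Big(-\int_x^\ell\frac{r(\xi)-2}{\xi-1}\,d\xi\Big),\qquad E_y'=\frac{x-1}{m^2}\,r\tilde E .
$$

Suppose that $y\in C^k[1,\ell]$ for some $k\ge1$. The zeros of $y$ are simple, so $r\in C^{k-1}$. The integrand in $\tilde E$ is bounded if $k=1$, and is of class $C^{k-2}$ if $k\geq 2$. In either case $\tilde E\in C^{k-1}$.

It follows that $E_y\in C^k$, hence $v\in C^k$, and (4.4) gives $y\in C^{k+1}$. By induction, $y$ and $v$ are smooth. ∎

*Proof of Theorem 3.* Take $y$ and $v$ from Proposition 4.3, and set

$$
\phi=\frac{y}{x(1-v)}.
$$

Since $v(1)=0$, $y'(1)=1$ and $y'(\ell)=-\ell(1-v(\ell))$, the function $\phi$ is a profile. Regard $t$ as a function of $x$. By (4.4),

$$
\big(\log(e^ty)\big)'=\frac1\phi+\frac{y'}y=\frac{x(1-v)+y'}{y}=\frac Py=(\log E_y)'.
$$

So $x^4\Phi(v)=c^2e^ty$ for some constant $c>0$. Dividing by $x^4(1-v)$ gives

$$
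v(2-v)=c^2\,\frac{e^t\phi}{x^3}.
$$

Let $\alpha$ be the field (4.2) with this value of $c$. By Lemma 4.1 it is smooth, integrable and compatible with $\omega_\phi$, and $\delta=v(2-v)\le5/9$. In particular $v=1-\sqrt{1-\delta}$. By Lemma 4.2, the pair $(\omega_\phi,\alpha)$ solves the HcscK system. ∎
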